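\documentclass[aps,pra,a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-2}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optimal multipass interferometry with a fixed supply of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Multipass interferometers extract more phase information from each photon, but a sample of transmission $\eta$ caps the Fisher information per particle-pass at $4\eta/(1-\eta)$. Loss-resilient entangled probes have recently been proposed as a way of improving this figure of merit. Here we determine how closely any protocol can approach the cap with $N$ photons, and show that it pays to count and re-encode the surviving photons during the run. If the passes are divided into $s$ stages, the smallest relative shortfall at low loss is asymptotically $C_sN^{-\alpha_s}$, where $\alpha_s=(2^s-1)/(3\cdot2^s-2)$ and $C_s$ is given in closed form. The exponent is $1/4$ for the best uncontrolled probe, $3/10$ with a single intervention and $1/3$ with unlimited control. We also find the shortfall up to absolute constants for every $N$, every $s$ and every $\eta\ge1/2$. For four photons at $\eta=0.95$, an explicit scheme with ideal controls gives a classical Fisher information of $19.7$ per particle-pass. This compares with a quantum Fisher information of about $13.4$ for the rotated NOON state, and provably less than $17.8$ for every uncontrolled probe.
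\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology seeks the best precision that can be obtained from given physical resources~\cite{Braunstein,GLM}. In optical phase estimation, the sensitivity can be raised either by entangling photons or by sending each of them through the sample many times~\cite{Higgins}. Loss limits both methods. If the sample has transmission $\eta$, the quantum Fisher information (QFI) is at most $4\eta/(1-\eta)$ per particle-pass~\cite{KDD,Knysh,Escher}, even when arbitrary operations are allowed between passes~\cite{DDM}.

Mukherjee et al.~\cite{Mukherjee} recently considered what can be done with a small probe of $N$ photons that makes $p$ passes. Their figure of merit is the Fisher information divided by $Np$. Using loss-resilient states, a subject developed in Refs.~\cite{Dorner,DD2009,Huver}, they found that four-photon BAT and rotated NOON states improve on the NOON state. They also optimised the four-photon probe numerically. Entangled multipass probes had earlier been studied in Ref.~\cite{DD2010}. For a single pass, Knysh et al.~\cite{Knysh} found that the optimal probe has an Airy profile at large $N$, and derived the leading correction to the loss limit.

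Another line of work introduces control between passes. The leading-order performance of adaptive strategies is known~\cite{ZhouJiang,Kurdzialek}, and finite protocols can be optimised numerically~\cite{Combs,LiuYang}. For a channel with flagged loss, Santos and Nimmrichter~\cite{Santos} reach the optimal rate by tracking the conditional QFI and storing part of it in a qubit. These works charge for channel uses and assume that a probe is available for each one. If only the light that reaches the sample is charged, cavities and chained interferometers approach the loss limit without entanglement~\cite{Koppell} (see also Refs.~\cite{Birchall,Wildfeuer}). None of these results settles how well one can do when all $N$ photons are charged and lost photons are not replaced.

In this work, we answer that question for the figure of merit of Ref.~\cite{Mukherjee}. We derive bounds that hold for all probes, controls and measurements, and we construct protocols that meet them. One intervention improves the scaling with $N$ beyond that of every uncontrolled probe, and each further intervention improves it again. About $\log_2\log_2N$ interventions are necessary and sufficient for the best possible scaling. The optimal schedule has the same form as the one found for batched bandit problems by Perchet et al.~\cite{Perchet}. Finally, we show that control already gives a substantial gain with four photons.

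\section{Multipass interferometer with control}

We use the Mach-Zehnder interferometer of Ref.~\cite{Mukherjee}. On each pass, a photon in the sensing arm acquires a phase $\phi$ and is lost with probability $q=1-\eta$, where $0<q\le1/2$. The reference arm is lossless. The phase is estimated locally about a known operating point $\phi_0$, so precision is measured by the QFI, $F_Q$, or by the classical Fisher information of a chosen read-out, $F_C\le F_Q$.

A protocol with $s$ stages divides the passes into blocks of lengths $r_1,\dots,r_s$, fixed in advance, with $p=\sum_jr_j$. Before each stage we may apply any $\phi$-independent operation to the light and to a lossless memory of any size. Measurement and feedback are allowed. The only restriction is that no photons are added to the original $N$. The schemes of Ref.~\cite{Mukherjee} have $s=1$.

We define the shortfall $\delta$ of a protocol by
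\begin{equation}
\frac{F_Q}{Np}=\frac{4\eta}{q}\,(1-\delta).
\end{equation}
Let $\Delta_s$ be the infimum of $\delta$ over all $p$ and all protocols with at most $s$ stages. The case $s=\infty$ allows control after every pass.

It is convenient to write $t_j=\eta^{r_j}$, $Q_j=1-t_j$ and
\begin{equation}
\lambda_j=\frac{qr_j}{Q_j},\qquad M_j=Nqr_j,\qquad T_j=\sum_{i=1}^jM_i,
\end{equation}
with $M=T_s=Nqp$. We have $\lambda_j\ge1$. With $\gamma=-\ln\eta$, we also have $\lambda_j^2t_j=\eta\,[r_j\sinh(\gamma/2)/\sinh(r_j\gamma/2)]^2$, and so
\begin{equation}
\eta\left(1-r_j^2\gamma^2/12\right)\le\lambda_j^2t_j\le\eta .
\label{eq:lambda}
\end{equation}

Suppose that $n_j$ photons enter the sensing arm in stage $j$ and that $l_j$ of them are lost. Given $n_j$ and the earlier losses, $l_j$ is binomial with parameters $n_j$ and $Q_j$. The remaining supply is $k_j=k_{j-1}-l_j$, with $k_0=N$, and $n_j\le k_{j-1}$. We define
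\begin{equation}
\xi_j=Q_jn_j-l_j,\qquad\theta_j=Q_j(k_{j-1}-n_j)\ge0 .
\end{equation}
The noise $\xi_j$ has conditional mean zero and conditional variance $t_jQ_jn_j\le M_j$. The binomial fourth moment shows that its conditional third absolute moment is at most $M_j\sqrt{1+3M_j}$. The variable $\theta_j$ measures the photons left idle in the reference arm. The sum $\theta_j+\xi_j$ depends only on the loss counts.

Since $\E k_j=t_j\E k_{j-1}+\E\theta_j$, the mean total loss $\Lambda=\sum_jQ_j\E n_j$ is
\begin{equation}
\Lambda=k_0(1-\eta^p)-\sum_jt_{j+1}\cdots t_s\,\E\theta_j .
\label{eq:Lambda}
\end{equation}

Below, $c$ and $C$ are positive absolute constants that may change from line to line. We write $-a=-2.3381\ldots$ for the first zero of the Airy function $\Ai$, and set
\begin{equation}
\kappa=4(a/3)^{3/2}=2.752\ldots
\end{equation}

\section{Limits in the Lossy Regime}
\label{sec:limits}

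We first bound an arbitrary protocol, starting from the purification method of Refs.~\cite{Fujiwara,Escher}. Dilate all the controls to isometries. Let $\Psi_j$ be the joint state of the apparatus and the environment after stage $j$. Loss commutes with the phase shift, so we may imprint the phase $e^{ir_jn_j\phi}$ before the loss of that stage.

The observables $n_j,l_1,\dots,l_j$ commute just after stage $j$, and expectations refer to their joint distribution at $\phi_0$. Drawing each $n_j$ independently from its distribution given $l_1,\dots,l_j$ puts all these variables on one probability space. On that space the $\xi_j$ are martingale differences.

Define
\begin{equation}
\chi_j=-iq\,\partial_\phi\Psi_j-\sum_{i\le j}\lambda_il_i\Psi_j .
\end{equation}
If $V_j$ is the isometry of stage $j$, including the control that precedes it, then
\begin{equation}
\chi_j=V_j\chi_{j-1}+\lambda_j\xi_j\Psi_j,\qquad V_j^\dagger\xi_jV_j=0 .
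\label{eq:chi}
\end{equation}
It follows that $\|\chi_j\|^2=\sum_{i\le j}\lambda_i^2t_iQ_i\E n_i$. By Eq.~(\ref{eq:lambda}), $\|\chi_j\|^2\le T_j$ and $\|\chi_s\|^2\le\eta\Lambda$.

Let $h$ be the real function of all the loss counts for which $\Re\bra{\Psi_s}g\ket{\chi_s}=\E[hg]$ for every real function $g$ of the counts. If $g$ depends only on $l_1,\dots,l_j$, Eq.~(\ref{eq:chi}) gives
\begin{equation}
\Re\bra{\Psi_j}g\ket{\chi_j}=\E[hg].
\label{eq:h}
\end{equation}
The unitary $\exp[-i(\phi-\phi_0)(h+\sum_j\lambda_jl_j)/q]$ acts only on the environment, so applying it to $\Psi_s$ gives another purification of the output. Hence
\begin{equation}
\frac{q^2F_Q}{4}\le\|\chi_s-h\Psi_s\|^2\le\eta\Lambda-\E h^2 .
\label{eq:purif}
\end{equation}
Combining this with Eq.~(\ref{eq:Lambda}) gives
\begin{equation}
\delta\ge d+\eta^p\frac{D}{M},\qquad D=\E h^2+\sum_j\E\theta_j,
\label{eq:budget}
\end{equation}
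where
\begin{equation}
d=\frac1p\sum_{i=0}^{p-1}(1-\eta^i)\ge\frac{1-\eta^{p-1}}{2}.
\end{equation}
The term $d$ is the cost of depleting the photon supply. The term $D$ combines the information given away to the environment with the cost of idle photons.

For the rest of this section we assume $\delta\le1/6$. Then $\eta^{p-1}\ge1-2\delta$, from which
\begin{equation}
D\le3M\delta,\quad q(p-1)\le3\delta,\quad\E k_{j-1}\ge(1-2\delta)N .
\label{eq:small}
\end{equation}
We also have $t_j\ge1/3$, $\lambda_j\le2$ and $\Lambda\ge5M/6$. The lossless limit $F_Q\le(Np)^2$~\cite{GLM} implies $M\ge1$.

Our first bound holds for any number of stages:
\begin{equation}
D\ge c\sqrt M .
\label{eq:sqrt}
\end{equation}
To prove it, we may assume $D\le\sqrt M$. Put $\ell=36\sqrt M$ and let $G$ be the odd function with $G'(z)=\max(0,1-|z|/\ell)$, so that $|G|\le18\sqrt M$. The sum $Z_j=\sum_{i\le j}(\theta_i+\xi_i)$ is a function of the counts, and $\E|Z_{j-1}+\theta_j|\le D+\sqrt M\le2\sqrt M$.

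Average over $l_j$ with $n_j$ and the earlier counts held fixed. By Taylor's theorem, the average of $G(Z_j)$ is $G(Z_{j-1})+P_j+R_j$, where
\begin{equation}
P_j=G(Z_{j-1}+\theta_j)-G(Z_{j-1})\in[0,\theta_j]
\end{equation}
and $|R_j|\le M_j/(2\ell)$. The average $S_j$ of $\xi_jG(Z_j)$ lies in $[0,M_j]$. Using $G'(z)\ge1-|z|/\ell$, we find
\begin{align}
\E S_j&\ge\E\xi_j^2-\E\big[\xi_j^2(|Z_{j-1}+\theta_j|+|\xi_j|)\big]/\ell\nonumber\\
&\ge\E\xi_j^2-M_j/9 .
\end{align}
Therefore $\sum_j\lambda_j\E S_j\ge\Lambda/3-M/9\ge M/6$.

Let $\tilde\Psi_j$ and $\tilde\chi_j$ be the images of $\Psi_{j-1}$ and $\chi_{j-1}$ under the control preceding stage $j$. We regard $P_j$, $R_j$ and $S_j$ as operators on these vectors. The controls commute with the counts, so by Eq.~(\ref{eq:chi}) the change in $\bra{\chi_j}G(Z_j)\ket{\chi_j}$ during stage $j$ is
\begin{multline}
\bra{\tilde\chi_j}P_j+R_j\ket{\tilde\chi_j}+2\lambda_j\Re\bra{\tilde\chi_j}S_j\ket{\tilde\Psi_j}\\
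+\lambda_j^2\,\E[\xi_j^2G(Z_j)] .
\end{multline}
The terms not involving $P_j$ have total modulus at most $23M_j\sqrt M$. The initial value is zero and the final value is at most $18M^{3/2}$. Thus
\begin{equation}
\sum_j\bra{\tilde\chi_j}P_j\ket{\tilde\chi_j}\le41M^{3/2}.
\label{eq:flux}
\end{equation}

Summing the changes in $\Re\bra{\Psi_j}G(Z_j)\ket{\chi_j}$ in the same way gives
\begin{equation}
\E[hG(Z_s)]=\sum_j\Big(\Re\bra{\tilde\Psi_j}P_j+R_j\ket{\tilde\chi_j}+\lambda_j\E S_j\Big).
\end{equation}
The left side is at most $18\sqrt{MD}$, and the $R_j$ terms have total modulus at most $M/72$. For the $P_j$ terms we use the Cauchy-Schwarz inequality with Eq.~(\ref{eq:flux}) and $\sum_j\E P_j\le D$. The result is
\begin{equation}
\frac M6-\frac M{72}\le18\sqrt{MD}+\sqrt{41DM^{3/2}} .
\end{equation}
Since $M\ge1$, this proves Eq.~(\ref{eq:sqrt}).

Our second bound concerns a single stage. For every $\varepsilon>0$ there is a $K\ge6$ with the following property. If $\delta\le1/K$ and a number $b$ satisfies
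\begin{equation}
b\ge\max\big\{K,\sqrt{\E h^2}+\sqrt{T_{j-1}}\big\},\qquad M_j\ge Kb^2,
\label{eq:hyp}
\end{equation}
then
\begin{equation}
\E\theta_j\ge(\kappa-\varepsilon)\,t_jM_j/b .
\label{eq:stage}
\end{equation}
In words, a stage can leave few photons idle only if much information was gathered before it.

To prove this, we may assume $\E\theta_j\le\kappa M_j/b$. Equation~(\ref{eq:small}) then gives $1-\E n_j/N=O(1/K)$. For any real function $g$ of $l_1,\dots,l_j$, Eqs.~(\ref{eq:chi}) and (\ref{eq:h}) give
\begin{align}
\lambda_j\E[\xi_jg]&=\E[hg]-\Re\bra{\Psi_j}gV_j\ket{\chi_{j-1}}\nonumber\\
&\le b\sqrt{\E g^2}.
\label{eq:test}
\end{align}

We now choose $g$. For small $\varepsilon'>0$, the function $H_0(v)=-\partial_v\ln\Ai(v-a+\varepsilon')$ is smooth for $v>-\varepsilon'$. It grows as $\sqrt v$ and satisfies $H_0'-H_0^2+v=a-\varepsilon'$. Let $H=\omega H_0$, where $0\le\omega\le1$ is a smooth cutoff. We take $\omega=1$ on $[0,L]$, with support in $[-\varepsilon'/2,2L]$ and $\omega'=O(1/L)$ for $v\ge0$. For large $L$ and all $v\ge0$,
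\begin{align}
H'-H^2+v&=\omega(a-\varepsilon')+(1-\omega)(v+\omega H_0^2)+\omega'H_0\nonumber\\
&\ge a-2\varepsilon' .
\label{eq:riccati}
\end{align}

Set $\beta=2\sqrt{a/3}$, $w=\beta t_jM_j/b$, $v=\theta_j/w$ and $g=H(v+\xi_j/w)$. Since $\sqrt{M_j}/w=O(K^{-1/2})$, Taylor expansion in $\xi_j$ gives
\begin{align}
\lambda_j\E[\xi_jg]&=(b/\beta)\big[\E H'(v)+O(K^{-1/2})\big],\\
\E g^2&=\E H(v)^2+O(K^{-1/2}),
\end{align}
with implied constants that depend only on $H$. We substitute these into Eq.~(\ref{eq:test}) and use $\beta\sqrt{\E g^2}\le\E g^2+a/3$. This gives $\E[H'(v)-H(v)^2]\le a/3+O(K^{-1/2})$. By Eq.~(\ref{eq:riccati}),
\begin{equation}
\E\theta_j/w\ge2a/3-2\varepsilon'-O(K^{-1/2}).
\end{equation}
Since $2a\beta/3=\kappa$, taking $\varepsilon'$ small and then $K$ large proves Eq.~(\ref{eq:stage}).

\section{Re-encoded Probe States}
\label{sec:protocol}

We now construct protocols that meet these bounds. One photon stays in the reference arm, where its polarisation serves as a qubit. The probe therefore starts with $k_0=N-1$ photons. After each stage, a nondestructive measurement of the total photon number reveals $l_j$.

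Conditioned on the counts, the state is pure. To first order, and up to a global phase, it has the form
\begin{equation}
\ket\psi+\frac{i(\phi-\phi_0)}{q}\ket\chi,\qquad\braket{\psi|\chi}=0 .
\end{equation}
Its QFI is $4f/q^2$, where $f=\braket{\chi|\chi}$. A number-conserving unitary can map $(\psi,\chi)$ to any other orthogonal pair with the same norms and photon number. After the last stage we use this freedom to produce a balanced NOON state with relative phase $2\sqrt f(\phi-\phi_0)/q$. A bias phase, a 50:50 beam splitter and photon counting then give
\begin{equation}
F_C=4\,\E f_s/q^2,
\label{eq:readout}
\end{equation}
where $f_j$ is the value of $f$ after stage $j$.

Between stages we re-encode as follows, dropping the stage index. Suppose that $k$ probe photons remain. Choose random variables $n\in\{0,\dots,k\}$ and $A\in\mathbb R$ with $\E A=0$ and $\E A^2=f$, and let $P(n)$ be the distribution of $n$. We take
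\begin{align}
\ket\psi&=\sum_n\sqrt{P(n)}\ket{n,k-n}\ket{\uparrow},\\
\ket\chi&=\sum_n\sqrt{P(n)}\ket{n,k-n}\nonumber\\
&\qquad\otimes\Big(\E[A|n]\ket{\uparrow}+\sqrt{\Var(A|n)}\ket{\downarrow}\Big).
\end{align}
The next $r$ passes add $qrn$ to the coefficient $\E[A|n]$. Finding that $l$ photons were lost replaces $P(n)$ by $P(n|l)$. The new value of $f$ is therefore
\begin{equation}
f'=\Var(A+qrn\,|\,l)=\Var(A+\lambda\xi\,|\,l).
\label{eq:update}
\end{equation}

The aim is to choose $A$ so that the count $l$ reveals nothing about the mean of $A+\lambda\xi$. Start with the density proportional to $[\Ai(v-a)(1-v/L)]^2$ on $[0,L]$, a truncated form of the profile in Ref.~\cite{Knysh}. It vanishes quadratically at both ends. It is also log-concave, because $(\ln\Ai)''(z)=-\sum_i(z-a_i)^{-2}$, where the $a_i$ are the zeros of $\Ai$, all of which are real.

Let $\rho(u)$ be any rescaling of this density, with Fisher information $J=\int\rho'^2/\rho$. The product $\kappa_L=\sqrt J\,\E u$ does not depend on the scale. The untruncated Airy density has mean $2a/3$ and Fisher information $4a/3$, so $\kappa_L\to\kappa$ as $L\to\infty$.

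To define $n$, draw $u$ from $\rho$ and let $n$ be binomial with parameters $k$ and $e^{-u}$. Given the earlier counts, we then have
\begin{equation}
\E\theta\le Qk\,\E u\le\kappa_LM_j/\sqrt J .
\label{eq:idle}
\end{equation}
The distribution $\pi(l|u)$ is binomial with parameters $k$ and $Qe^{-u}$. Direct calculation gives
\begin{align}
\E[\xi|u,l]&=t\,\frac{kQe^{-u}-l}{1-Qe^{-u}}=t\,\partial_u\ln\pi,\\
-\partial_u^2\ln\pi&\ge(k-l)Qe^{-u}.
\label{eq:curv}
\end{align}
Define $\Phi=\partial_u\ln(\rho\pi)$, $X=\E[-\partial_u^2\ln\rho\,|\,l]\ge0$ and $Y=\E[-\partial_u^2\ln\pi\,|\,l]$. Integrating by parts, as in the van Trees inequality~\cite{GillLevit}, gives $\E X=J$ and
\begin{equation}
\E[\Phi|l]=0,\quad\E[\Phi^2|l]=X+Y,\quad\E[\Phi\xi|l]=tY .
\label{eq:parts}
\end{equation}

In the first stage $f=0$, so $A=0$. We set $J=M_0$, which is a free parameter. Here $\E[\xi|l]=-t\,\E[\rho'/\rho\,|\,l]$. Equations~(\ref{eq:update}) and (\ref{eq:parts}) and the Cauchy-Schwarz inequality then give
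\begin{equation}
\E f_1\ge\lambda^2tQ\,\E n-\eta M_0,\qquad f_1\ge\frac{\lambda^2t^2Y^2}{X+Y}.
\label{eq:first}
\end{equation}

In each later stage we fix the scale by $\lambda^2t^2J=f$, so that $J\ge f$, and choose $A=\lambda t\rho'(u)/\rho(u)$. Then $\E[A+\lambda\xi\,|\,u,l]=\lambda t\Phi$, which has mean zero for every $l$. Since $\E[A\xi]=0$, we obtain
\begin{equation}
\E f'=f+\lambda^2tQ\,\E n,\qquad f'\ge\lambda^2t^2Y .
\label{eq:later}
\end{equation}
The penalty $\eta M_0$ is thus paid only once. Moreover, Eq.~(\ref{eq:idle}) shows that the fraction of idle photons falls as $f$ grows.

It remains to add up the stages. Fix $L$, let $N$ be large and consider any schedule with
\begin{equation}
\begin{gathered}
M\le N^{4/5},\qquad M_j\ge N^{1/2}\ \ (j\ge1),\\
N^{1/8}\le M_0\le N^{-1/8}M_1 .
\end{gathered}
\label{eq:schedule}
\end{equation}
All the error terms below are uniform over such schedules. We halt a run if $f_1<N^{1/8}$ or if the total loss exceeds $2N^{4/5}$. A halted run keeps its photons in the reference arm, so $f$ is unchanged and $\theta_j\le M_j$.

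In a stage with $J\ge N^{1/8}$, the density $\rho$ is supported on $u=O(N^{-1/16})$. If the loss threshold has not been crossed, Eq.~(\ref{eq:curv}) then gives $Y\ge(1-o(1))M_j$. By Eq.~(\ref{eq:later}) and induction, every run that has not halted has $f_j\ge(1-o(1))M_j$ for $j\ge2$. For the first stage, Eq.~(\ref{eq:first}) and $\E X=M_0=o(M_1)$ give
\begin{equation}
\E\big[f_1^{-1}\,\mathbf 1\{l_1\le2N^{4/5}\}\big]\le(1+o(1))/M_1 .
\label{eq:inverse}
\end{equation}
The total loss is stochastically dominated by a binomial variable with parameters $Np$ and $q$. Chebyshev's inequality for that variable, and Markov's inequality with Eq.~(\ref{eq:inverse}), show that the halting probability is $O(N^{-3/8})$.

Equations~(\ref{eq:idle}) and (\ref{eq:inverse}) now give
\begin{equation}
\E\theta_j\le(\kappa_L+o(1))\frac{M_j}{\sqrt{M_{j-1}}}+O(M_jN^{-3/8})
\end{equation}
for every $j\ge1$. Equations~(\ref{eq:lambda}), (\ref{eq:first}) and (\ref{eq:later}) give $\E f_s\ge\eta[1-O(N^{-2/5})]\Lambda-\eta M_0$. Using Eqs.~(\ref{eq:Lambda}) and (\ref{eq:readout}), we conclude that
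\begin{multline}
\delta\le\frac M{2N}+\frac1M\bigg[M_0+(\kappa_L+o(1))\sum_{j=1}^s\frac{M_j}{\sqrt{M_{j-1}}}\bigg]\\
+O(N^{-3/8}).
\label{eq:achieve}
\end{multline}

\section{Results for Different Numbers of Stages}

We can now establish our two main results. Define
\begin{equation}
\nu=2-2^{-s},\qquad\alpha_s=\frac{\nu-1}{2\nu-1}=\frac{2^s-1}{3\cdot2^s-2},
\end{equation}
with $\nu=2$ and $\alpha_\infty=1/3$ for $s=\infty$.

The first result is that, \emph{for every $N\ge1$, every $0<q\le1/2$ and every $s\in\{1,2,\dots,\infty\}$},
\begin{equation}
c\le\frac{\Delta_s}{\min\big\{(Nq)^{-1/3},\;N^{-\alpha_s}+q^{1/3}N^{-1/6}\big\}}\le C .
\label{eq:main1}
\end{equation}
The second is that, \emph{for fixed finite $s$, as $N\to\infty$ with $q=o(N^{1/2-3\alpha_s})$},
\begin{equation}
\Delta_s=(C_s+o(1))\,N^{-\alpha_s},
\label{eq:main2}
\end{equation}
where
\begin{align}
C_s&=(2\nu-1)(2\nu-2)^{-\alpha_s}\,\Gamma_s^{\,1-2\alpha_s},\\
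\Gamma_s&=\kappa^{2\nu-2}\,2^{2-(s+2)2^{-s}} .
\end{align}
The first three cases are $3.95N^{-1/4}$, $5.36N^{-3/10}$ and $6.20N^{-7/22}$. The value for $s=1$ can also be obtained from the single-pass expansion of Ref.~\cite{Knysh}, by replacing $\eta$ with $\eta^p$ and optimising over $p$.

We start with the lower bound in Eq.~(\ref{eq:main1}). The denominator is at most 2, so we may assume that $\delta$ is below a small absolute constant. Take $\varepsilon=\kappa/2$ in Eq.~(\ref{eq:stage}). The inequalities $c\sqrt M\le D\le3M\delta$ imply $D\ge c/\delta$, so we may also assume $D\ge K^2$.

Put $W_j=D+T_j$ and $b=2\sqrt{W_{j-1}}$. Either $M_j<4KW_{j-1}$, or Eq.~(\ref{eq:stage}) applies and $M_j\le CD\sqrt{W_{j-1}}$. Equation~(\ref{eq:sqrt}) gives $W_{j-1}\le CD^2$. In both cases, therefore,
\begin{equation}
W_j\le CD\sqrt{W_{j-1}},\qquad W_0=D .
\label{eq:rec}
\end{equation}
Iterating gives $W_j\le C^2D^{2-2^{-j}}$, with a constant that does not depend on $j$. The last stage and the first stage then give, respectively,
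\begin{equation}
M\le C(M\delta)^\nu,\qquad Nq\le C(M\delta)^{3/2}.
\label{eq:two}
\end{equation}

If $p=1$, then $M=Nq$ and $\delta\ge c(Nq)^{-1/3}$. If $p\ge2$, Eq.~(\ref{eq:small}) gives $M\le6N\delta$. The two inequalities in Eq.~(\ref{eq:two}) then give $\delta\ge cN^{-\alpha_s}$ and $\delta\ge cq^{1/3}N^{-1/6}$. This proves the lower bound.

For the upper bound, consider first a single pass with all $N$ photons, which needs no qubit. Equations~(\ref{eq:idle}) and (\ref{eq:first}) give $\delta\le\kappa_L/\sqrt{M_0}+M_0/(Nq)$. Choosing $M_0=(Nq)^{2/3}$ gives $\delta\le C(Nq)^{-1/3}$. This settles the case $q\ge N^{-1/4}$, where the first entry of the minimum is the smaller. Bounded values of $N$ are covered by $\delta\le1$.

Now let $N$ be large and $q<N^{-1/4}$. If $2^s>2\log_2N$, we reduce $s$ until $\log_2N<2^s\le2\log_2N$. This changes $N^{-\alpha_s}$ by at most a factor of two. Put $z=N^{-\alpha_s}+q^{1/3}N^{-1/6}$, so that $N^{-1/3}\le z\le2N^{-1/4}$, and define
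\begin{equation}
\begin{gathered}
m_0=Nz^2,\qquad m_1=m_0^{3/2},\\
m_j=2^{j-s}m_0\sqrt{m_{j-1}}\quad(2\le j\le s).
\end{gathered}
\end{equation}
Each term is at least twice the one before. We also have $\max(Nq,\sqrt N)\le m_1\le4Nz$ and $m_s\ge m_0^\nu/4\ge Nz/4$.

End the sequence at the first $j\ge1$ with $m_j\ge Nz/4$. If that $j$ is at least 2, lower the last term to $Nz/4$. Take $M_0=m_0$ and $r_j=\lceil m_j/(Nq)\rceil$, so that $m_j\le M_j\le2m_j$. This schedule satisfies Eq.~(\ref{eq:schedule}) and has $cNz\le M\le CNz$. The bracket in Eq.~(\ref{eq:achieve}) is at most $Cm_0$, because $\sum_j2^{j-s}\le2$. Hence $\delta\le Cz$, which completes the proof of Eq.~(\ref{eq:main1}).

To obtain the sharp constant, we minimise
\begin{equation}
B=\frac{M_s}{2N}+\frac1{M_s}\bigg[M_0+\kappa\sum_{j=1}^s\frac{M_j}{\sqrt{M_{j-1}}}\bigg]
\end{equation}
over positive $M_0,\dots,M_s$. Apply the arithmetic-geometric mean inequality to the bracket, with weights $2^{j-s}/\nu$ for $j=0,\dots,s$. All the variables except $M_s$ cancel, and the minimum of the bracket is $\nu(\Gamma_sM_s)^{1/\nu}$. Minimising over $M_s$ then gives $\min B=C_sN^{-\alpha_s}$. At the minimum,
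\begin{equation}
M_j\propto N^{(1-2\alpha_s)(2-2^{-j})} .
\label{eq:grid}
\end{equation}
These values satisfy Eq.~(\ref{eq:schedule}), and $M/M_s\to1$. The condition on $q$ says that $Nq=o(M_1)$, so rounding the $r_j$ has a negligible effect. Letting $N\to\infty$ and then $L\to\infty$ in Eq.~(\ref{eq:achieve}) proves the upper bound in Eq.~(\ref{eq:main2}).

Conversely, consider any sequence of protocols with $\delta=O(N^{-\alpha_s})$. The case $p=1$ is excluded for large $N$, because $(Nq)^{-1/3}\gg N^{\alpha_s-1/2}\ge N^{-\alpha_s}$. Equation~(\ref{eq:two}) and $M\le6N\delta$ then show that $M$ is of order $N^{1-\alpha_s}$. It follows that $p\to\infty$ and $qp\to0$. Thus $t_j\to1$ and $d=(1+o(1))M/(2N)$.

We also have $D^\nu\le(3M\delta)^\nu=O(M)$ and $D\to\infty$. Reading Eq.~(\ref{eq:rec}) forwards and backwards shows that all $s$ stages are used and that each $W_j$ is of order $D^{2-2^{-j}}$. Consequently $D\ll M_1\ll\dots\ll M_s$.

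Set $M_0=\E h^2+\sqrt D$. We apply Eq.~(\ref{eq:stage}) with $b=\sqrt{M_0}$ for $j=1$, and with $b=\sqrt D+\sqrt{T_{j-1}}=(1+o(1))\sqrt{M_{j-1}}$ for $j\ge2$. For every $\varepsilon$, the conditions~(\ref{eq:hyp}) hold once $N$ is large. Hence $D$ is at least $1-o(1)$ times the bracket in $B$. Equation~(\ref{eq:budget}) gives $\delta\ge(1-o(1))B$, which completes the proof of Eq.~(\ref{eq:main2}).

These results show when control is useful. For $q\ge N^{-1/4}$, a single pass already attains the optimal order. For $q=o(N^{-1/4})$, one intervention reduces the order of the shortfall. For $q\le N^{-1/2}$, the best possible order is $N^{-1/3}$. Since $1/3-\alpha_s=1/[3(3\cdot2^s-2)]$, this order is reached exactly when $s\ge\log_2\log_2N-O(1)$. At low loss, reaching a shortfall $\delta$ therefore takes of order $\delta^{-4}$ photons without control, $\delta^{-10/3}$ with one intervention and $\delta^{-3}$ with unlimited control.

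\section{Four-Photon Measurements}

The gain is also present for small probes. We take the parameters of Ref.~\cite{Mukherjee}, $N=4$ and $\eta=0.95$, and use no memory qubit. The scheme needs only two-component states of the kind studied in Refs.~\cite{Dorner,DD2009},
\begin{equation}
\sqrt x\,e^{i\vartheta(\phi)}\ket{n,0}+\sqrt{1-x}\ket{n-m,m}.
\label{eq:twocomp}
\end{equation}
The QFI of this state is $\zeta^2$, where $\zeta=2\sqrt{x(1-x)}\,\vartheta'$. Re-encoding changes $x$ and $m$ while preserving $\zeta$. After $r$ passes and a count of the survivors, the mean QFI is
\begin{equation}
\Big(\zeta+2mr\sqrt{x(1-x)}\Big)^2\sum_{l=0}^{n-m}\frac{B^n_lB^{n-m}_l}{xB^n_l+(1-x)B^{n-m}_l},
\label{eq:twoF}
\end{equation}
where $B^n_l=\binom nl\eta^{r(n-l)}(1-\eta^r)^l$.

We use $p=16$, start with a balanced NOON state and count the photons after each pass. If none is lost, we rotate the state back to a balanced NOON state. If any are lost, the survivors are all in the sensing arm, and we convert them into a new NOON state. There is one exception to this rule. If all four photons survive the first nine passes, we re-encode them into Eq.~(\ref{eq:twocomp}) with $m=3$ and $x=2/3$, and leave them alone for the last seven passes. The read-out is the one leading to Eq.~(\ref{eq:readout}).

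A balanced $n$-photon NOON state survives a pass with probability $\sigma_n=(1+\eta^n)/2$. After $i$ passes without loss,
\begin{equation}
\zeta_n(i)=n\sum_{j=1}^i\big(\eta^{n/2}/\sigma_n\big)^j .
\end{equation}
The exceptional branch has probability $\sigma_4^9\approx0.4164$, and $\zeta_4(9)\approx35.07$. The sum in Eq.~(\ref{eq:twoF}) is approximately $0.7554$. This branch contributes more than $946$ to $F_C$.

The probabilities of starting a new three- or two-photon NOON state just after pass $i$ are
\begin{align}
e_3(i)&=2\eta^3q\,\sigma_4^{i-1}\,\mathbf 1\{i\le9\},\\
e_2(i)&=3\eta^2q^2\sigma_4^{i-1}\,\mathbf 1\{i\le9\}\nonumber\\
&\quad+\tfrac32\eta^2q\sum_{j<i}e_3(j)\,\sigma_3^{i-1-j}.
\end{align}
These branches contribute $\sum_{i=1}^{15}e_n(i)\,\sigma_n^{16-i}\zeta_n(16-i)^2$. This exceeds $263$ for $n=3$ and $52$ for $n=2$. Neglecting the one-photon branch, we find
\begin{equation}
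\frac{F_C}{Np}>\frac{946+263+52}{64}>19.7 .
\label{eq:four}
\end{equation}

For an uncontrolled two-mode probe, the formula of Ref.~\cite{DD2009} can be written as $F_Q=4p^2\,\E\Var(n|l)$. With $N=4$, this gives $F_Q/(Np)=p\,\E\Var(n|l)$. The NOON state reaches about $10.8$. The rotated NOON state gives about $13.4$ at the optimum reported in Ref.~\cite{Mukherjee}, which is $p=17$ and reflectivity $0.83$. The classical Fisher information in Eq.~(\ref{eq:four}) is about $47\%$ larger than this QFI.

\begin{table}[t]
\caption{Bounds for uncontrolled four-photon probes at $\eta=0.95$. In each row $\eta^p\le t$. The last column bounds $\sum_l\binom nl t^{n-l}(1-t)^l(n-\hat n_l)^2$ for $n=0,\dots,4$, with $\hat n_4=4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$p$&$t$&$\hat n_0$&$\hat n_1$&$\hat n_2$&$\hat n_3$&Bound\\ \hline
5--7&0.78&1.55&3.60&4&4&2.41\\
8--10&0.67&1.30&3.20&4&4&1.73\\
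11--13&0.57&1.15&2.75&4&4&1.36\\
14--16&0.49&1.05&2.46&3.73&4&1.11\\
17--19&0.42&0.96&2.26&3.42&4&0.93\\
20--22&0.36&0.88&2.10&3.22&4&0.79\\
23--26&0.31&0.82&1.98&3.06&4&0.68\\
27--31&0.26&0.75&1.86&2.91&3.83&0.57\\
32--39&0.20&0.66&1.72&2.74&3.64&0.45\\
40--49&0.13&0.50&1.50&2.50&3.50&0.36
\end{tabular}
\end{ruledtabular}
\end{table}

No other uncontrolled probe closes the gap. For $s=1$, the first inequality in Eq.~(\ref{eq:purif}) reads $F_Q\le4p^2\,\E\Var(n|l)$, even with a memory. The quantity $\E\Var(n|l)$ is at most the worst-case mean squared error of any estimator $\hat n_l$ of $n$. It is also nondecreasing in the total transmission, because the loss count at a higher transmission can be simulated by randomly thinning the count at a lower one.

Table~\ref{tab} therefore gives $F_Q/(Np)<17.8$ for $5\le p\le49$. For $p\le4$, the estimator $\hat n_l=2$ gives at most $16$. For $p\ge50$, the estimator $\hat n_l=l/(1-\eta^p)$ gives at most $4p\eta^p/(1-\eta^p)<17$. The controlled scheme thus outperforms every uncontrolled four-photon probe, for every number of passes and every measurement.

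\section{Conclusion}

We have determined how closely a multipass interferometer with a fixed supply of photons can approach the loss limit. At low loss, optimising the probe alone leaves a shortfall of order $N^{-1/4}$. Counting and re-encoding the survivors reduces this through an exact sequence of exponents to $N^{-1/3}$, and no protocol does better. The gain arises because information gathered in early passes allows later passes to place more of the photons in the sensing arm.

The protocols need nondestructive photon counting and nonlinear number-conserving unitaries, which we have treated as ideal. They are considerably more demanding than the linear optics of Ref.~\cite{Mukherjee}, and their tolerance to imperfect control remains to be studied. The sharp constant for $s=\infty$ and the exact optimum for four photons also remain open.

\end{document}
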